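# Rescaling limits of rational maps: hyperbolicity, finiteness and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwi proved, and Arfeux reproved with trees of spheres, that a sequence of rational maps of degree $d$ has at most $2d-2$ independent rescaling limits that are not postcritically finite. We strengthen this to an inequality that also counts postcritically finite limits. It implies that at most $2d-2$ limits are non-hyperbolic. We then prove that a holomorphic family has only finitely many non-monomial rescaling limits, with an explicit bound, settling the case of Kiwi's question that Luo left open. Finally we show that both bounds $2d-2$ are attained in every degree.

## 1. Introduction

Fix $d\ge2$ and a sequence $(f_n)$ in $\mathrm{Rat}_d$, the space of complex rational maps of degree $d$. Write $h_n\dashrightarrow h$ for locally uniform convergence outside a finite subset of $\hat{\mathbb C}$.

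A *rescaling* is a sequence of Möbius maps $M_n$ such that $M_n^{-1}f_n^QM_n\dashrightarrow g$ for some $Q\ge1$ and some rational $g$ with $\deg g\ge2$. Two rescalings $(M_n)$ and $(L_n)$ are *dynamically dependent* if, for a common $Q$ and some $1\le m\le Q$, both $L_n^{-1}f_n^mM_n$ and $M_n^{-1}f_n^{Q-m}L_n$ have non-constant limits along one subsequence. Otherwise we call them *independent*.

We consider finitely many rescalings at a time, and pass to a subsequence along which every $M_n^{-1}f_n^mM_n$ has a limit. The *period* is the least $m\ge1$ for which this limit is non-constant, and that limit is the *rescaling limit*. The other non-constant limits are its iterates (see Lemma 1).

A map is *PCF* if all its critical orbits are finite, and *hyperbolic* if they all converge to attracting cycles, superattracting ones included. It is *monomial* if it is conjugate to $z^{\pm k}$.

### Previous results

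Let $\gamma(g)$ be the number of grand orbits of $g$ that contain a critical point with infinite forward orbit.

* Kiwi [K] proved that at most $2d-2$ pairwise independent rescalings have non-PCF limits. His examples attain this bound for $d=2$. Arfeux [A] reproved it in the form $\sum\gamma(g_i)\le2d-2$, valid also for topological trees of spheres.
* Kiwi asked whether the number of non-monomial limits is finite. For $d\ge3$, Arfeux and Cui [AC] showed that it can be arbitrarily large, even in holomorphic families. Luo [L, Theorem 1.3] showed that it can be infinite for sequences, and stated that the question remains open for holomorphic families.
* Favre and Gong [FG] extended the finiteness of non-PCF limits to generalized rescalings. They note that for families this adds nothing to [K]. Hsia, Nie and Wu [HNW] determined the possible periods and degrees of rescaling limits of polynomial families.

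### New results

Let $g_1,\dots,g_N$ be the limits of pairwise independent rescalings, with periods $q_1,\dots,q_N$. A cycle of $g_i$ is *postcritical* if a critical orbit of $g_i$ lands on it. Let $\rho(g_i)$ be the number of postcritical repelling cycles of $g_i$.

A cycle of $g_i$ of length $p$ has *total period* $pq_i$. A *reciprocal pair* consists of a postcritical repelling cycle of some $g_i$ and an attracting cycle of some $g_j$, with equal total periods and with multipliers whose product is $1$. Let $\mu$ be the largest number of disjoint reciprocal pairs.

**Theorem A.** For every sequence in $\mathrm{Rat}_d$,
$$\sum_{i=1}^N\gamma(g_i)+\Big(\sum_{i=1}^N\rho(g_i)-\mu\Big)\le 2d-2. \tag{1}$$
Consequently:

1. At most $2d-2$ of the $g_i$ are non-hyperbolic.
2. All but at most $4d-4$ of the $g_i$ are both hyperbolic and PCF. If there is no reciprocal pair, all but at most $2d-2$ are.

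The bracket in (1) is non-negative, so (1) contains the Kiwi–Arfeux bound for rescaling limits. Part 1 covers Lattès, Chebyshev and Misiurewicz limits, about which that bound says nothing. I know of no earlier general finiteness result for them.

A *holomorphic family* is $f_t=[P_t:Q_t]$, where $P_t,Q_t$ are forms of degree $d$ whose coefficients are holomorphic near $t=0$ and do not all vanish there, and $f_t\in\mathrm{Rat}_d$ for $t\neq0$. Put $r=\operatorname{ord}_{t=0}\operatorname{Res}(P_t,Q_t)$.

**Theorem B.** Let $(f_t)$ be a holomorphic family and let $0\neq t_n\to0$. Then $(f_{t_n})$ has at most
$$(2d-2)(r+1)$$
pairwise independent rescalings with non-monomial limit. It has at most $r+2d-2$ pairwise independent rescalings, monomial or not, of the form $(M_{t_n})$ with $M_t$ meromorphic at $t=0$.

By [AC], the dependence on $r$ cannot be removed when $d\ge3$.

**Theorem C.** For every $d\ge2$, some sequence in $\mathrm{Rat}_d$ has $3d-4$ pairwise independent rescalings, none of whose limits is both hyperbolic and PCF. Exactly $2d-2$ of these limits are non-PCF, and exactly $2d-2$ are non-hyperbolic. Equality holds in (1), with $\mu=d-2$.

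So Kiwi's bound, inequality (1) and Theorem A(1) are optimal in every degree, and $\mu$ cannot be omitted when $d\ge3$. I do not determine the best constant in the first sentence of Theorem A(2); it lies between $3d-4$ and $4d-4$. By [A, §5], Theorem A applies to dynamical trees of spheres that are limits of rational maps. Nothing is claimed about purely topological trees.

## 2. Preliminaries

### The Berkovich line

For the facts in this subsection see [BR, Chapters 2 and 9], [F] and [K, §3]. Let $\mathbb L$ be the completed field of Puiseux series in $t$, with norm $\|a\|=e^{-\operatorname{ord}a}$ and residue field $\mathbb C$. The Berkovich line $\mathsf P$ over $\mathbb L$ is a tree containing the *classical* points $\mathbb P^1(\mathbb L)$. Its branch points are the *type II* points. They correspond to closed discs with radius in $\|\mathbb L^*\|$, and form the $\mathrm{PGL}_2(\mathbb L)$-orbit of the Gauss point $x_G$.

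A *direction* at a type II point $x$ is a component of $\mathsf P\setminus\{x\}$, and $x$ is its *base*. Write $D_x(y)$ for the direction containing $y$. The directions at $x$ form a Riemann sphere.

A non-constant $f\in\mathbb L(z)$ acts continuously and surjectively on $\mathsf P$, with finite fibres, preserving types. It sends the germ of an arc leaving $x$ in a direction $U$ into a direction $f_*U$ at $f(x)$. The map $f_x\colon U\mapsto f_*U$ is a non-constant complex rational map, and the chain rule holds. One has $f(x_G)=x_G$ exactly when the reduction of $f$ is non-constant, and then $f_{x_G}$ is that reduction.

Choose coordinates in source and target so that $x=f(x)=x_G$. Write $f=[P:Q]$ with integral coefficients and reduction $[HP_0:HQ_0]$, where $H\neq0$ and $P_0,Q_0$ are coprime. Let $s(U)$ be the order of $H$ at $U$, and let $m(U)$ be the local degree of $f_x$ at $U$. The number of zeros in $U$ of a form with nonzero reduction is the order of that reduction at $U$. So, with multiplicities:

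* A classical point has $s(U)+m(U)$ preimages in $U$ if it lies in $f_*U$, and $s(U)$ preimages otherwise.
* $U$ contains $2s(U)+m(U)-1$ classical critical points. This follows by reducing the Wronskian.

Call $U$ *good* if $s(U)=0$; then $f(U)=f_*U$. Otherwise $U$ is *bad*, and $f(U)=\mathsf P$. Each point has finitely many bad directions. Call $U$ *critical* if $m(U)\ge2$.

From now on, "periodic point" means periodic point of type II. If $x$ has period $q$, its *return map* is $(f^q)_x$. The point $x$ is *repelling* if the return map has degree at least $2$, and *indifferent* otherwise.

### From sequences to $\mathsf P$

The first assertion below is [K, Proposition 6.1]. We give the proof because we also need the second.

**Lemma 1.** Given pairwise independent rescalings $(M_{i,n})$, $1\le i\le N$, with periods $q_i$ and limits $g_i$, there is $f\in\mathbb L(z)$ of degree $d$ with periodic points $x_i$ in distinct cycles, of periods $q_i$ and return maps $g_i$. If $f_n=f_{t_n}$ as in Theorem B, we may take $f=[P_t:Q_t]$.

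*Proof.* Let $Q$ be a common exponent for the rescalings. Consider the graph of
$$(f,M_1,\dots,M_N)\longmapsto (M_j^{-1}f^mM_i)_{i,j,\ 0\le m\le Q}$$
over $\mathrm{Rat}_d\times\mathrm{Rat}_1^N$. Its closure in the product of the projective coefficient spaces is an irreducible variety, in which the complement of the graph is a proper subvariety. Our sequence accumulates at a point of the closure. By curve selection, there is a holomorphic disc centred at that point whose punctured disc lies in the graph.

This disc defines $f$ and $M_i$ over $\mathbb C((t))$. The reduction of $M_j^{-1}f^mM_i$ is the limit of $M_{j,n}^{-1}f_n^mM_{i,n}$ along a fixed subsequence. Put $x_i=M_i(x_G)$. For $m\le Q$, we have $f^m(x_i)=x_j$ exactly when this limit is non-constant. This gives the periods and return maps. If $f^m(x_i)=x_j$, then $f^{Q-m}(x_j)=x_i$, so independence forces $i=j$.

For a family, replace $\mathrm{Rat}_d$ by the punctured $t$-disc and its compactification by the disc. The closure is the graph of a meromorphic map, hence analytic, so curve selection still applies. After reparametrization the resulting family is $f_{t^k}$ for some $k\ge1$. Substitute $t^{1/k}$ for $t$. ∎

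### Trapping critical values

Fix $f\in\mathbb L(z)$ of degree $d$. Call a direction $W$ at a periodic point *stable* if $f_*^kW$ is good for all $k\ge0$. Then $f^k(W)=f_*^kW$. The next two lemmas are a version of Kiwi's trapping argument.

**Lemma 2.** Let $U$ be a bad or critical direction.

(a) $f_*U$ contains a critical value of $f$.

(b) If the base of $U$ is periodic and $f_*^kU$ is good for all large $k$, then some $f_*^kU$ is stable and contains a critical value. This applies whenever the base is periodic and the orbit of $U$ is infinite.

*Proof.* (a) Let $x$ be the base of $U$. Let $V\subset U$ be the component of $\mathsf P\setminus f^{-1}(f(x))$ with $x$ in its boundary. Then $V=U_0\cap\dots\cap U_l$, where $U_0=U$ and the $U_i$ are directions at the boundary points of $V$, with pairwise disjoint complements. The connected set $f(V)$ avoids $f(x)$. Hence $f(V)\subset f_*U$, and $f_*U_i=f_*U$ for all $i$.

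A divisor of degree $e$ with $n_i$ points in $U_i$ has $\sum n_i-le$ points in $V$. Applying this to the fibre of a classical point outside $f_*U$ gives $\sum s(U_i)=ld$. So the number of critical points in $V$ is
$$\sum_i\big(2s(U_i)+m(U_i)-1\big)-l(2d-2)=2l+\sum_i\big(m(U_i)-1\big).$$
This is positive: if $l=0$, then $s(U)=0$, and so $m(U)\ge2$.

(b) Apply (a) to the last bad direction in the orbit of $U$, or to $U$ if there is none. A cycle of points carries only finitely many bad directions, which gives the last sentence. ∎

**Lemma 3.** (a) If a stable direction $W$ contains a periodic point $y$, then $W$ is periodic and $y$ is indifferent.

(b) If two directions with different bases intersect, one contains the base of the other.

*Proof.* (a) Let $F$ be an iterate fixing $y$ and the base of $W$. Then $y\in F(W)=F_*W$, so $F(W)=W$. Choose a coordinate in which $W$ is the open unit disc and $y$ is the disc $\|z\|\le\|\tau\|$, with $\|\tau\|<1$. On $W$ we have $F(z)=\sum a_kz^k$ with all $\|a_k\|\le1$. So $F(\tau w)/\tau=\sum a_k\tau^{k-1}w^k$ has reduction of degree at most $1$.

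(b) Let $W,W'$ have bases $x\ne x'$, and suppose $x'\notin W$. The connected set $W\cup\{x\}$ avoids $x'$ and meets $W'$, so it lies in $W'$. ∎

## 3. Proof of Theorem A

The trapping argument fails when a critical direction lands on a cycle of directions that contains a bad one. For repelling cycles of directions, we overcome this by following an arc of periodic points into the bad direction. Fixed arcs with reciprocal multipliers at their ends are familiar from the study of the fixed locus [R, FL].

**Lemma 4.** Let $F\in\mathbb L(z)$ fix a type II point $x$. Let $U$ be a direction at $x$ that is bad for $F$ and is fixed by $F_x$ with multiplier $\lambda$, where $|\lambda|>1$. Then there is a type II point $y\in U$ with the following properties.

1. $F$ fixes $[x,y]$ pointwise, and $\deg F_z=1$ at every type II point $z\in(x,y)$.
2. At every type II point $z\in(x,y]$, the direction $D_z(x)$ is fixed by $F_z$ with multiplier $1/\lambda$.
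3. Either $\deg F_y\ge2$, or some direction at $y$ is bad for $F$ and has infinite orbit under $F_y$.

*Proof.* Take $x=x_G$ and $U=\{\|z\|<1\}$, and put $s=s(U)\ge1$. The map $F=P/Q$ has $s$ poles $b_1,\dots,b_s$ in $U$. The polynomial $P-zQ$ reduces to $H(P_0-zQ_0)$, which has order $s+1$ at $0$ because $\lambda\neq1$. So $F$ has $s+1$ classical fixed points $a_0,\dots,a_s$ in $U$. Translate so that $a_0=0$. Then
$$F(z)-z=C\,\frac{\prod_{i=0}^s(z-a_i)}{\prod_{i=1}^s(z-b_i)}\,\prod_j(1-z/c_j)^{\pm1},\qquad \|c_j\|\ge1 .$$
The left side reduces to $(\lambda-1)z+O(z^2)$. Hence $\|C\|=1$, and $C$ reduces to $\lambda-1$.

Choose $\tau$ whose norm is the maximum of all the $\|a_i\|$ and $\|b_i\|$. Then $0<\|\tau\|<1$. Let $y$ be the disc $\|z\|\le\|\tau\|$. If $\|\tau\|<\|\tau'\|<1$, then $F(\tau'w)/\tau'$ reduces to $\lambda w$. The map $F(\tau w)/\tau$ reduces to
$$F_y(w)=w+(\lambda-1)\frac{\prod_{i=0}^s(w-\alpha_i)}{\prod_{i=1}^s(w-\beta_i)},$$
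where $\alpha_i,\beta_i$ are the residues of $a_i/\tau,b_i/\tau$. This is $\lambda w+O(1)$ at infinity. In all these coordinates the direction of $x$ is $w=\infty$. Together with the continuity of $F$, this proves 1 and 2.

Suppose $\deg F_y=1$. Then $F_y$ has no finite pole, so all the $\beta_i$ cancel against the $\alpha_i$. If $\alpha$ is the remaining root, then $F_y(w)=\alpha+\lambda(w-\alpha)$. By the choice of $\tau$ the residues are not all equal, so some $\beta_i\ne\alpha$. The direction $\beta_i$ has infinite orbit. It contains a pole of $F$ although $F_y(\beta_i)\neq\infty$, so it is bad. ∎

Call a pair $(x,y)$ of distinct periodic points of $f$ a *link* if $x$ is repelling and properties 1 and 2 hold for some iterate $F$ and some $|\lambda|>1$. They then hold for every iterate of $F$, with the corresponding power of $\lambda$.

**Lemma 5.** Let $(x,y)$ be a link.

(a) $(f(x),f(y))$ is a link. Moreover $f_*D_x(y)=D_{f(x)}(f(y))$ and $f_*D_y(x)=D_{f(y)}(f(x))$.

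(b) If $(x',y)$ is a link and $D_y(x')=D_y(x)$, then $x'=x$. The hypothesis on directions is automatic when $y$ is indifferent.

*Proof.* (a) Since $F$ is the identity on $[x,y]$, the map $f$ is injective there. It maps $[x,y]$ onto $[f(x),f(y)]$, which $F$ also fixes pointwise. This gives the formulas.

For a type II point $z\in(x,y]$ we have $F_{f(z)}\circ f_z=f_z\circ F_z$, so $F_z$ and $F_{f(z)}$ have equal degrees. The map $f_z$ is unramified at $D_z(x)$, because $F_z$ is. So the multipliers agree as well.

(b) Use one iterate $F$ for both links. Suppose $x\neq x'$, and let $z$ be the median of $x,x',y$. The hypothesis gives $z\neq y$. Also $z\ne x,x'$, because the interior of a link contains no repelling point. So $z$ is a type II point interior to both links. The Möbius map $F_z$ then has two attracting fixed points, $D_z(x)$ and $D_z(x')$, which is impossible. The same fact about Möbius maps, applied at $y$, proves the last sentence. ∎

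Let $\mathcal I$ be the set of $f_*$-grand orbits of critical directions that are based at repelling periodic points and have infinite forward orbit. Let $\mathcal R$ be the set of $f_*$-cycles of directions that correspond to postcritical repelling cycles of return maps at repelling points.

For each $C\in\mathcal R$, of length $n$, choose $U\in C$, with base $x$. If $U$ is good for $f^n$, put $C$ in $\mathcal R_1$. Otherwise apply Lemma 4 to $F=f^n$, obtaining a link $(x,y)$ with $D_x(y)=U$. Put $C$ in $\mathcal R_2$ if $y$ is indifferent, and in $\mathcal R_3$ if $y$ is repelling.

**Proposition 6.** $\#\mathcal I+\#\mathcal R_1+\#\mathcal R_2\le2d-2$.

*Proof.* To each element $o$ of these three sets we attach a stable direction $W_o$ containing a critical value $v_o$, using Lemma 2(b).

* If $o\in\mathcal I$, start from a critical direction that defines $o$.
* If $o\in\mathcal R_1$, start from a critical direction, based on the same cycle of points, whose orbit lands on $o$. Every direction of $o$ is good for $f$, since otherwise $f^n(U)=\mathsf P$.
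* If $o\in\mathcal R_2$, take the direction given by Lemma 4(3). It is bad for $f^n$, so some direction in its infinite forward orbit is bad for $f$. Start from that one.

There are at most $2d-2$ critical values, so it suffices to show that $o\mapsto v_o$ is injective.

Suppose $v_o=v_{o'}$. For every $k$, the stable directions $W=f_*^kW_o$ and $W'=f_*^kW_{o'}$ both contain $f^k(v_o)$. Take $k$ large. By construction and Lemma 5(a), $W$ is described by the following table, and likewise $W'$.

| $o$ lies in | orbit of $W$ | base of $W$ | relation to $o$ |
|---|---|---|---|
| $\mathcal I$ | infinite | repelling | $W\in o$ |
| $\mathcal R_1$ | periodic | repelling | $W\in o$ |
| $\mathcal R_2$ | infinite | an indifferent point $y$ | some link $(x,y)$ has $D_x(y)\in o$ |

If the bases agree, then $W=W'$, so $o$ and $o'$ belong to the same row. The last column gives $o=o'$, using Lemma 5(b) in the third row.

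If the bases differ, then by Lemma 3(b) we may assume that $W$ contains the base $y'$ of $W'$. By Lemma 3(a), $W$ is periodic and $y'$ is indifferent. Thus $o\in\mathcal R_1$ and $o'\in\mathcal R_2$.

Let $(x',y')$ be the link for $o'$, and let $x$ be the base of $W$. The repelling point $x'$ is not in $W$, by Lemma 3(a). Hence $x\in[x',y')$. As $x$ is repelling, $x=x'$. Then $W=D_{x'}(y')$ belongs to both cycles $o$ and $o'$. This contradicts $\mathcal R_1\cap\mathcal R_2=\emptyset$. ∎

For $C\in\mathcal R_3$, with link $(x,y)$, let $C^*$ be the cycle of the direction $D_y(x)$.

**Lemma 7.** The map $C\mapsto C^*$ is injective. The cycles $C$ and $C^*$ have equal lengths and reciprocal multipliers.

*Proof.* Let $C,C'$ have links $(x,y),(x',y')$, and suppose $f_*^jD_y(x)=D_{y'}(x')$. Then $f^j(y)=y'$, and Lemma 5 gives $f^j(x)=x'$ and $f_*^jD_x(y)=D_{x'}(y')$. So $C=C'$.

Taking the two links equal shows that the length of $C$ divides that of $C^*$. Lemma 4(2) gives the reverse divisibility and the multiplier. ∎

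We use two classical facts about a complex rational map of degree at least $2$ [M, §§8, 10, 11].

* **(F1)** Each attracting cycle with nonzero multiplier attracts an infinite critical orbit.
* **(F2)** If every critical orbit is finite or converges to an attracting cycle, there is no indifferent cycle.

**Proof of Theorem A.** Apply Lemma 1, and call the cycles of $x_1,\dots,x_N$ *listed*. By the chain rule they carry $\sum\gamma(g_i)$ elements of $\mathcal I$ and $\sum\rho(g_i)$ elements of $\mathcal R$. The total period of a cycle of $g_i$ is the length of the corresponding cycle of directions.

Consider the elements $C\in\mathcal R_3$ on listed cycles. By Lemma 7, at most $\mu$ of them have $C^*$ on a listed cycle. Let $e$ be the number of the others. By (F1), their partners $C^*$ attract $e$ distinct elements of $\mathcal I$ on unlisted cycles. Therefore
$$\#\mathcal I\ge\sum\gamma(g_i)+e,\qquad \#\mathcal R_1+\#\mathcal R_2\ge\sum\rho(g_i)-\mu-e .$$
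Proposition 6 now gives (1).

Write $\gamma=\gamma'+\gamma''$, where $\gamma'$ counts the grand orbits that converge to attracting cycles. By (F1), $\mu\le\sum\gamma'(g_i)$. So (1) implies
$$\sum\big(\gamma''(g_i)+\rho(g_i)\big)\le2d-2 .$$
If $g$ is non-hyperbolic and $\gamma''(g)=0$, some critical orbit lands on a non-attracting cycle. That cycle is repelling by (F2), so $\rho(g)\ge1$. This proves part 1.

At most $2d-2$ limits are non-PCF, which with part 1 gives the bound $4d-4$. Finally, a limit that is not both hyperbolic and PCF has $\gamma+\rho\ge1$. So (1) gives the bound $2d-2$ when $\mu=0$. ∎

## 4. Proof of Theorem B

Now $f=[P:Q]$ is defined over $K=\mathbb C((t))$. By Lemma 1 we must count its repelling cycles. We show that all but $2d-2$ of them meet a tree of length at most $r$, and that the non-monomial ones can meet it only in a discrete set. Discreteness of the valuation plays a similar role in Benedetto's work on wandering domains [B]. A bound like Lemma 9, for a single preimage, appears in [RW].

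Let $\delta(x)$ be the hyperbolic distance from $x_G$ to $x$. Thus a disc of radius $e^{-\ell}$ inside the closed unit disc has $\delta=\ell$. Suppose that classical points $a,b$ lie in distinct directions at $x$, neither of which contains $x_G$. Then their chordal distance is
$$\chi(a,b)=e^{-\delta(x)}. \tag{2}$$
Put
$$Y=f^{-1}(x_G)\setminus\{x_G\},\qquad T=\{x_G\}\cup\bigcup_{y\in Y}[x_G,y].$$

**Lemma 8.** At most $2d-2$ repelling cycles are disjoint from $T$.

*Proof.* Let $x$ lie in such a cycle, and let $U$ be a direction at $x$ not containing $x_G$. Since $T$ is connected and avoids $x$, we have $U\cap T=\emptyset$. Hence $x_G\notin f(U)$. So $U$ is good, and $f_*U$ does not contain $x_G$. By induction $U$ is stable.

At some point $x$ of the cycle, $\deg f_x\ge2$, so there are at least two critical directions at $x$. One of them does not contain $x_G$. Its image is stable and contains a critical value, by Lemma 2(a). By Lemma 3, stable directions at distinct repelling points are disjoint. So different cycles give different critical values. ∎

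**Lemma 9.** $\sum_{y\in Y}\delta(y)\le r$.

*Proof.* Postcomposing $f$ with an element of $\mathrm{SL}_2(\mathbb C)$ changes neither $Y$ nor $r$. So we may assume that none of the directions $f_*D_y(x_G)$, $y\in Y$, contains $0$ or $\infty$.

For $y\in Y$ the map $f_y$ is surjective. Hence two distinct directions at $y$, neither containing $x_G$, contain a zero $a_y$ and a pole $b_y$ of $f$ respectively. The pair $(a_y,b_y)$ determines $y$ as the median of $a_y,b_y,x_G$.

Factor $P$ and $Q$ into linear forms, and let $\|P\|,\|Q\|\le1$ be their Gauss norms. The product formula for the resultant, together with (2), gives
$$e^{-r}=\|P\|^d\|Q\|^d\prod_{P(a)=0,\ Q(b)=0}\chi(a,b)\ \le\ \prod_{y\in Y}\chi(a_y,b_y)=\prod_{y\in Y}e^{-\delta(y)}.$$
The inequality holds because every factor is at most $1$. ∎

Let $e_1,\dots,e_k$ be the degrees of the irreducible factors over $K$ of the Jacobian form of $(P,Q)$. Then $\sum e_i\le2d-2$. Put $E=\bigcup_i\frac1{e_i}\mathbb Z$.

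**Lemma 10.** If a repelling cycle has a non-monomial return map, then $\delta(x)\in E$ for every point $x$ of the cycle.

*Proof.* A map of degree at least $2$ is monomial exactly when it has a finite totally invariant set with at least two points. Such a set pulls back along the cycle under the maps $f_x$. So the return map $g=(f^q)_x$ is non-monomial at every point $x$ of the cycle.

The postcritical set $S$ of $g$ has at least three points. Otherwise $S$ would have two points, and $g^{-1}(S)\supset S$ would have two points by Riemann–Hurwitz. Then $S$ would be totally invariant.

Each direction in $S$ is a critical value of some $g^j=(f^{qj})_x$. By Lemma 2(a) applied to $f^{qj}$, it contains a point of a classical critical orbit of $f$. At least two directions in $S$ do not contain $x_G$. So (2) holds for two postcritical points $a,b$ of $f$.

By Puiseux's theorem each critical point, and hence its whole forward orbit, is defined over one of the fields $\mathbb C((t^{1/e_i}))$. If $x=x_G$ there is nothing to prove. Otherwise, applying $z\mapsto1/z$ if necessary, we have $\|a\|,\|b\|\le1$ and $\delta(x)=\operatorname{ord}(a-b)$. This exponent occurs in the series $a$ or in the series $b$, so it lies in $E$. ∎

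**Proof of Theorem B.** If $Y=\emptyset$, then $x_G$ is fixed and every direction at $x_G$ is stable. By Lemma 3(a), $x_G$ is the only repelling point, and both bounds hold.

Suppose $Y\neq\emptyset$. The open arc $(x_G,y)$ contains fewer than $e_i\delta(y)$ points with $\delta\in\frac1{e_i}\mathbb Z$. By Lemma 9, these arcs together contain at most $(2d-2)r-1$ points with $\delta\in E$. A cycle that meets $Y\cup\{x_G\}$ contains $x_G$, so there is at most one such cycle. By Lemmas 8 and 10, the number of non-monomial repelling cycles is at most
$$(2d-2)+\big((2d-2)r-1\big)+1=(2d-2)(r+1).$$

A rescaling given by $M\in\mathrm{PGL}_2(K)$ corresponds to the repelling point $x=M(x_G)$, and independent ones give distinct cycles, as in Lemma 1. The $K$-points $M(0),M(1),M(\infty)$ lie in distinct directions at $x$, so $\delta(x)\in\mathbb Z$ by (2). The same count with $\mathbb Z$ in place of $E$ gives $(2d-2)+(r-1)+1$. ∎

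## 5. Proof of Theorem C

All maps in this section are complex. We raise the degree one step at a time, by adding a pole next to a postcritical repelling point. Put
$$G_\lambda(w)=\lambda w+\frac{(\lambda-1)^2}{4\lambda(w-1)} .$$

**Lemma 11.** Let $f_u\in\mathrm{Rat}_d$ depend holomorphically on $u$ near $0$. Put $f=f_0$, let $q\ge2$, and assume:

* $f_u^q(0)=0$ for all $u$, and under $f$ the point $0$ has exact period $q$ and multiplier $\lambda$, with $|\lambda|>1$;
* $c$ is a simple critical point of $f^{2q}$ whose $f$-orbit avoids $\infty$, and $f^q(c)\ne0=f^{2q}(c)$;
* $\partial_uf_u^{2q}(c)|_{u=0}\neq0$.

For $(a,b)$ in any given bounded open subset of $\mathbb C^2$ and small $t\ne0$, there are $F\in\mathrm{Rat}_{d+1}$ and affine maps $A,B$, all holomorphic in $(t,a,b)$, with the following properties. As $t\to0$, uniformly in $(a,b)$,
$$F\dashrightarrow f,\qquad F^q(tw)/t\dashrightarrow G_\lambda(w),$$
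and, locally uniformly on $\mathbb C$,
$$A^{-1}F^{q+1}A\to z^2+a,\qquad B^{-1}F^{2q+1}B\to z^2+b,\qquad B^{-1}F^jB\to\infty\quad(0<j\le2q).$$

*Proof.* The hypotheses imply that $f^j(c)\ne0$ for $0\le j<2q$, and that $c$ is not periodic. Rescale $u$ so that the derivative in the third hypothesis is $1$. Put $\kappa=f'(0)\neq0$ and $\sigma_0=(1-\lambda)/(2\lambda)$. For $p=(t,v,\sigma)$ near $p_0=(0,1,\sigma_0)$, define
$$F(z)=f_{tv}(z)+\frac{\kappa\sigma^2t^2}{z-t}.$$
For $t\ne0$ this has degree $d+1$, and it tends to $f$ away from $0$. We examine three charts. In each, the expression extends holomorphically to $t=0$.

*Near $c$.* We have $F^{2q}=f_{tv}^{2q}+O(t^2)$. So $F^{2q}$ has a simple critical point $c_p=c+O(t)$. Its critical value is $tV_1(p)$, where $V_1$ is holomorphic and $V_1(0,v,\sigma)=v$.

*At scale $t$.* For $w\in\mathbb C\setminus\{1\}$,
$$F(tw)=f_{tv}(0)+t\kappa\Big(w+\frac{\sigma^2}{w-1}\Big)+O(t^2).$$
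Near $f(0)$ we have $F^{q-1}=f_{tv}^{q-1}+O(t^2)$. Hence
$$\frac{F^q(tw)}t=\lambda\Big(w+\frac{\sigma^2}{w-1}\Big)+O(t),$$
which equals $G_\lambda$ at $p_0$. This map has a simple critical point $w_p$ near $1+\sigma_0$. Its critical value $V_2(p)$ satisfies $V_2(0,v,\sigma)=\lambda(1+2\sigma)$. In particular $V_1(p_0)=V_2(p_0)=1$.

*Near the new pole.* Put
$$\Theta_p(\zeta)=F(t+t^2\zeta)=f_{tv}(t+t^2\zeta)+\kappa\sigma^2/\zeta .$$
At $p_0$ this is the Möbius map $f(0)+\kappa\sigma_0^2/\zeta$. Neither $c$ nor $0$ equals $f(0)$. So there are nonzero holomorphic functions $\zeta_p,\eta_p$ of $p$ with $\Theta_p(\zeta_p)=c_p$ and $\Theta_p(\eta_p)=tw_p$.

For bounded $\alpha,\beta$, impose the equations
$$V_1(p)=1+t\zeta_p+\beta t^3,\qquad V_2(p)=1+t\eta_p+\alpha t^4 .$$
Their Jacobian in $(v,\sigma)$ at $p_0$ is $\mathrm{diag}(1,2\lambda)$. The implicit function theorem gives $(v,\sigma)$ as a holomorphic function of $(t,\beta t^3,\alpha t^4)$, and $p\to p_0$ as $t\to0$. Taylor expansion at the two critical points gives, for bounded $\xi$,
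$$F^{2q}(c_p+t^2\xi)=t+t^2\big(\zeta_p+t^2(K_1\xi^2+\beta+o(1))\big),$$
$$F^{q}(tw_p+t^3\xi)=t+t^2\big(\eta_p+t^3(K_2\xi^2+\alpha+o(1))\big).$$
Applying $F$ once more, through $\Theta_p$, gives
$$F^{2q+1}(c_p+t^2\xi)=c_p+t^2\big(L_1(K_1\xi^2+\beta)+o(1)\big),$$
$$F^{q+1}(tw_p+t^3\xi)=tw_p+t^3\big(L_2(K_2\xi^2+\alpha)+o(1)\big).$$
The constants $K_i,L_i$ are nonzero and do not depend on $\alpha,\beta$. Take
$$\beta=\frac b{K_1L_1^2},\quad B(z)=c_p+\frac{t^2z}{K_1L_1},\qquad \alpha=\frac a{K_2L_2^2},\quad A(z)=tw_p+\frac{t^3z}{K_2L_2}.$$
This gives the two quadratic limits. For $0<j\le2q$ we have $F^j(B(z))\to f^j(c)\neq c$, which gives the last assertion. ∎

Let $\operatorname{dist}(g,h)$ be the integral, with respect to spherical area, of the spherical distance between $g(z)$ and $h(z)$. If $h_n\dashrightarrow g$, then $\operatorname{dist}(h_n,g)\to0$. For maps $h_n$ of fixed degree the converse holds along a subsequence, by compactness of the projective coefficient space.

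Put $R(z)=z+2+1/(z-1)$. Let $\mathcal L_d$ be the list consisting of the pair $(2,R)$ and the pairs
$$(2^j-1,\ z^2-2),\qquad(2^j-1,\ G_4),\qquad(2^j,\ z^2+\tfrac14),\qquad 2\le j<d .$$

**Proposition 12.** Let $d\ge2$ and $q=2^d-1$. There are $f_{n,s}\in\mathrm{Rat}_d$ and Möbius maps $B_{n,s}$, holomorphic in $|s|<3$, such that the following hold as $n\to\infty$, uniformly in $s$.

(a) Locally uniformly on $\mathbb C$, $B_{n,s}^{-1}f_{n,s}^jB_{n,s}$ tends to $\infty$ for $0<j<q$, and to $z^2+s$ for $j=q$.

(b) For each $(k,g)\in\mathcal L_d$ there are Möbius maps $M_{n,s}$ with $\operatorname{dist}(M_{n,s}^{-1}f_{n,s}^kM_{n,s},\,g)\to0$.

*Proof.* For $d=2$, use Kiwi's example [K, §2] with $t=1/n$:
$$f(z)=\frac{(tz-1)(z-t)}{z^2}-st^5 .$$
For bounded $z$ one computes
$$\frac1{f(t^3z)}=t^5z^2+O(t^7),\qquad f^2(t^3z)=t-t^5(z^2+s)+O(t^7),$$
$$f^3(t^3z)=t^3(z^2+s)+O(t^5).$$
Also $f^2(tz)/t\dashrightarrow1+z^2/(z-1)=R(z)$. This proves (a) and (b).

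Assume the statement for $d$, and conjugate so that $B_{n,s}=\mathrm{id}$. For $s$ near $-2$ and $n$ large, $f_{n,s}^q$ has a simple critical point $c_n(s)\to0$ and a fixed point $\pi_n(s)\to\pi(s)=(1+\sqrt{1-4s})/2$. The functions $f_{n,s}^{2q}(c_n(s))-\pi_n(s)$ converge to $s^2+s-\pi(s)$. This limit vanishes at $-2$, with derivative $-8/3$. By Hurwitz's theorem the functions have simple zeros $s_n\to-2$.

By (a), the point $\pi_n(s_n)$ has exact period $q$, and its multiplier $\lambda_n$ tends to $4$. The point $f^q_{n,s_n}(c_n(s_n))$ tends to $-2$. So it differs from $\pi_n(s_n)$ and is not critical for $f_{n,s_n}^q$.

Fix a large $n$ and put $u=s-s_n$. Conjugate by the translation taking $\pi_n(s)$ to $0$. Then conjugate by a constant Möbius map fixing $0$, so that the finite orbit of the critical point avoids $\infty$. The hypotheses of Lemma 11 now hold. The third one holds because $s_n$ is a simple zero, and moving a critical point does not affect its value to first order.

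Apply the lemma with $a=1/4$, using $b$, $|b|<3$, as the new parameter. For this fixed $n$, each iterate of $F$ tends to the corresponding iterate of $f$ outside a finite set as $t\to0$. So we can choose $t=t_n$ small enough that, uniformly in $b$:

* the rescaled iterates approximating $z^2-2$ and the entries of $\mathcal L_d$ change by less than $1/n$ in $\operatorname{dist}$;
* the new rescaled iterates are within $1/n$ of $G_{\lambda_n}$ and of $z^2+1/4$ in $\operatorname{dist}$;
* the assertions about $B$ hold on $|z|\le n$ with spherical error less than $1/n$.

We have $G_{\lambda_n}\to G_4$, $q+1=2^d$ and $2q+1=2^{d+1}-1$. This proves the statement for $d+1$. ∎

**Proof of Theorem C.** Take $s=1/4$ and pass to a subsequence. We obtain one rescaling for each entry of $\mathcal L_d$, and one for $(2^d-1,\ z^2+1/4)$. That makes $3d-4$ rescalings. All the limits are quadratic, so none is a proper iterate, and the listed exponents are the periods.

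| limit | copies | critical orbits | PCF | hyperbolic | $\gamma$ | $\rho$ |
|---|---|---|---|---|---|---|
| $R$ | $1$ | $0\mapsto1\mapsto\infty$; $2\mapsto5\mapsto\cdots\to\infty$ (parabolic) | no | no | 1 | 0 |
| $z^2+\frac14$ | $d-1$ | $0\mapsto\frac14\mapsto\cdots\to\frac12$ (parabolic) | no | no | 1 | 0 |
| $z^2-2$ | $d-2$ | $0\mapsto-2\mapsto2$ (multiplier $4$) | yes | no | 0 | 1 |
| $G_4$ | $d-2$ | $\frac58\mapsto1\mapsto\infty$; $\frac{11}8\mapsto7\mapsto\cdots\to\infty$ (multiplier $\frac14$) | no | yes | 1 | 0 |

Suppose that two of these rescalings, with data $(k,g)$ and $(k',g')$, were dependent. Then $g^{Q/k}=h_2\circ h_1$ and $(g')^{Q/k'}=h_1\circ h_2$ for some non-constant $h_1,h_2$. Comparing degrees gives $k=k'$. Moreover $h_2\circ h_1$ is PCF if and only if $h_1\circ h_2$ is. But the only entries with equal periods are $z^2-2$ and $G_4$, and exactly one of these is PCF. So the rescalings are pairwise independent.

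The table shows $2d-2$ non-PCF limits and $2d-2$ non-hyperbolic limits. It also gives $\sum\gamma=2d-2$ and $\sum\rho=d-2$. The fixed point $2$ of each copy of $z^2-2$ forms a reciprocal pair with the fixed point $\infty$ of the copy of $G_4$ of the same period. So $\mu=d-2$, and equality holds in (1). ∎
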